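\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\NN{\mathcal{N}}
\def\eps{\varepsilon}
\def\a{\bm{a}}
\def\b{\bm{b}}
\def\g{\bm{g}}
\def\h{\bm{h}}
\def\u{\bm{u}}
\def\v{\bm{v}}
\def\x{\bm{x}}
\def\y{\bm{y}}
\def\z{\bm{z}}
\def\A{\bm{A}}
\def\Y{\bm{Y}}
\def\xhat{\widehat{\bm{x}}}
\def\gt{\tilde g}
\def\tran{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
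\newtheorem{remark}[theorem]{Remark}

\title[The non-linear Lasso with non-Gaussian measurements]{The generalized Lasso with non-linear observations and non-Gaussian measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plan and Vershynin proved that the generalized Lasso estimates a structured signal from Gaussian measurements that have passed through an unknown non-linearity. They conjectured that their bound extends to matrices with independent sub-Gaussian entries, at the price of an extra term that vanishes as the signal $\x$ spreads out. We prove this, under a growth condition on the non-linearity, when the non-linearity is continuous almost everywhere or when the entries have bounded densities. If neither is assumed, the conjecture fails. For non-linearities of bounded variation, the error that remains after many observations is $O(\|\x\|_4^2)$, and it is $O(\|\x\|_3^3)$ for symmetric entries. Both orders are attained. In 1-bit compressed sensing, this lowers the known error floor $\|\x\|_\infty^{1/2}$ to at most $\|\x\|_\infty$, an order which no algorithm can improve for Bernoulli measurements.
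\end{abstract}

\maketitle

\section{Introduction}

Suppose that a signal $\x\in\R^n$ is to be estimated from an $m\times n$ matrix $\A$ and a vector of observations $\y\in\R^m$. When the structure of the signal is described by a set $K\subset\R^n$, the standard estimator is the generalized Lasso, or {\em $K$-Lasso}:
\begin{equation}\label{eq: lasso}
\text{minimize } \|\A\x'-\y\|_2 \quad\text{subject to}\quad \x'\in K.
\end{equation}
This program fits a linear model. Nevertheless, Plan and Vershynin \cite[Theorem 1.4]{PV} showed that it succeeds when the coordinates of $\A\x$ are distorted by an unknown function $f$, provided that $\A$ is standard Gaussian. For $g\sim\NN(0,1)$, put
\begin{equation}\label{eq: parameters}
\mu:=\E f(g)g,\qquad \sigma^2:=\E(f(g)-\mu g)^2,\qquad \eta^2:=\E(f(g)-\mu g)^2g^2 .
\end{equation}
If $\|\x\|_2=1$, $\mu\x\in K$, and $m$ exceeds a multiple of the effective dimension $d(K)$ defined below, then with high probability a solution $\xhat$ of \eqref{eq: lasso} obeys
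\begin{equation}\label{eq: PV}
\|\xhat-\mu\x\|_2\lesssim\frac{\sqrt{d(K)}\,\sigma+\eta}{\sqrt m}.
\end{equation}

The Gaussian assumption cannot simply be deleted. With $\pm1$ entries and $f=\sign$, two very sparse signals may be far apart and still produce the same observations \cite{ALPV}. It was conjectured in \cite[Section 5]{PV} that extreme sparsity is the only obstacle: for independent sub-Gaussian entries, \eqref{eq: PV} should survive with an additional term that tends to zero as $\x$ spreads out. This leads to the question of the present paper.
\begin{quote}
\textit{For which non-linearities does the Gaussian bound extend to non-Gaussian matrices, and how large is the additional error?}
\end{quote}
We prove such an extension with the same parameters $\mu,\sigma,\eta$, for arbitrary $K$ and for discontinuous $f$, and we give examples in which the additional terms are of the correct order.

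\subsection{Model}\label{sec: model}

The rows $\a_1,\dots,\a_m$ of $\A$ are independent copies of a vector $\a=(\xi_1,\dots,\xi_n)$. Its coordinates are independent and satisfy, for some $L\ge1$,
\begin{equation}\label{eq: subgaussian}
\E\xi_j=0,\qquad \E\xi_j^2=1,\qquad \E e^{s\xi_j}\le e^{L^2s^2/2}\quad\text{for all } s\in\R .
\end{equation}
They need not be symmetric or identically distributed. The signal $\x\in S^{n-1}$ is fixed, and we observe
\[
y_i=f_i(\ip{\a_i}{\x}),\qquad i=1,\dots,m.
\]
Here the $f_i$ are independent copies of a possibly random Borel function $f:\R\to\R$, and they are independent of $\A$.\footnote{For random $f$, we take $f$ and the suprema over intervals that occur below to be jointly measurable.} The parameters $\mu,\sigma,\eta$ are always the Gaussian ones from \eqref{eq: parameters}, with $g$ independent of $f$. We write $\gt:=3Lg$ and impose the growth condition
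\begin{equation}\label{eq: growth}
\E f(\gt)^2<\infty .
\end{equation}

The spread of the signal is measured by
\begin{equation}\label{eq: eps}
\eps:=\begin{cases}\|\x\|_3^3&\text{if }\E\xi_j^3=0\text{ for all }j,\\[2pt] \|\x\|_4^2&\text{otherwise.}\end{cases}
\end{equation}
By H\"older's inequality, $\|\x\|_3^3\le\eps\le\|\x\|_4^2\le\|\x\|_\infty\le 1$. If $\x$ has $s$ non-zero entries of comparable size, then $\eps$ is of order $s^{-1/2}$.

The complexity of $K$ is measured as in \cite{PV}.

\begin{definition}[Mean width and effective dimension]
For $D\subset\R^n$ and a standard Gaussian vector $\g$, let $w(D):=\E\sup_{\v\in D}\ip{\g}{\v}$ and $w_t(D):=w(D\cap tB_2)$, where $B_2$ is the unit Euclidean ball. The {\em tangent cone} of $K$ at $\mu\x$ is $D(K,\mu\x):=\{\lambda\h:\lambda\ge0,\ \h\in K-\mu\x\}$. We set
\[
d(K):=w_1(D(K,\mu\x))^2,\qquad d_t(K):=w_t(K-\mu\x)^2/t^2 .
\]
\end{definition}

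``With high probability'' means with probability at least $0.99$. Unless we say otherwise, the positive constants $C,c$ and those implicit in $\lesssim$ depend only on $L$.

\subsection{Examples}

Condition \eqref{eq: subgaussian} covers every bounded distribution after standardization. It includes the symmetric Bernoulli distribution on $\{-1,1\}$ as well as skewed binary features.

Most non-linearities met in practice have locally bounded variation. Write $\TV(f;I)$ for the pointwise total variation of $f$ on an interval $I$, and consider the condition
\begin{equation}\label{eq: BV}
|f(0)|+\TV(f;[-u,u])\le Ve^{u}\quad\text{for all }u\ge0,\qquad \E V^2\le V_0^2,
\end{equation}
where $V$ is a random variable and $V_0$ is a number. It implies \eqref{eq: growth}. It holds for the sign function, for uniform quantizers, for reduction modulo a number, for polynomials and Lipschitz functions, and for binary regression models $f(u)=\sign(u+\text{noise})$. It is preserved by adding noise of finite variance.

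\subsection{Simplified results for non-linearities of bounded variation}

For these examples our bound takes an explicit form.

\begin{proposition}[Bounded variation]\label{prop: BV}
In the model of Section~\ref{sec: model}, let $f$ satisfy \eqref{eq: BV}. If $\mu\x\in K$ and $m\ge Cd(K)$, then with high probability every solution of the $K$-Lasso satisfies
\begin{equation}\label{eq: BV bound}
\|\xhat-\mu\x\|_2\lesssim\frac{\sqrt{d(K)}\,(\sigma+V_0\sqrt\eps)+\eta}{\sqrt m}+V_0\,\eps .
\end{equation}
\end{proposition}

A comparison with \eqref{eq: PV} shows two effects of a non-Gaussian matrix. The noise level rises by $O(\sqrt\eps)$, and a bias of size $O(\eps)$ appears. For a fixed $f$ with $\sigma>0$, the first effect changes only the constant.

\subsection{Main results}

For a general $f$, both effects are governed by its average oscillation at scale $\eps$.

\begin{definition}[Bias and excess noise]\label{def: alpha beta}
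For a function $h:\R\to\R$, let
\[
\osc h(u):=\sup\big\{|h(u')-h(u'')|:\ u',u''\in(u-\eps,u+\eps)\big\}.
\]
Let $r(u):=f(u)-\mu u$ and $\bar r(u):=\E r(u)$. Define
\begin{align*}
\alpha&:=\eps\,\E|\bar r(\gt)|+\E\osc\bar r(\gt),\\
\beta&:=\eps\,\big(\E r(\gt)^2\big)^{1/2}+\big(\E[\osc r(\gt)]^2\big)^{1/2}.
\end{align*}
\end{definition}

The bounds below are void if $\beta=\infty$. Otherwise $\bar r$ is well defined, and $\alpha\le\beta$ by Jensen's inequality.

\begin{theorem}[Estimation with a tangent cone]\label{thm: main}
Consider the model of Section~\ref{sec: model}. If $\mu\x\in K$ and $m\ge Cd(K)$, then with high probability every solution of the $K$-Lasso satisfies
\[
\|\xhat-\mu\x\|_2\lesssim\frac{\sqrt{d(K)}\,(\sigma+\beta)+\eta}{\sqrt m}+\alpha .
\]
\end{theorem}

\begin{remark}[Size of the extra terms]
Suppose that $|f(u)|\le Ve^{|u|}$ with $\E V^2<\infty$, and that almost surely $f$ is continuous almost everywhere. Then $\alpha,\beta\to0$ as $\eps\to0$ by dominated convergence, at a rate that depends only on $f$ and $L$. This proves the conjecture for such $f$. For linear observations with independent centered noise, $\alpha=0$ and $\beta=\eps\sigma\le\sigma$, so nothing is lost however sparse $\x$ may be.
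\end{remark}

The next theorem extends \cite[Theorem 1.9]{PV}. It is the one to use when the tangent cone is large.

\begin{theorem}[Estimation at a given scale]\label{thm: no cone}
Consider the model of Section~\ref{sec: model}. Let $K$ be convex with $\mu\x\in K$, and fix $t>0$. If $m\ge Cd_t(K)$, then with high probability every solution of the $K$-Lasso satisfies
\[
\|\xhat-\mu\x\|_2\lesssim\frac{\sqrt{d_t(K)}\,(\sigma+\beta)+\eta}{\sqrt m}+\alpha+t .
\]
\end{theorem}

For entries with bounded densities, no regularity of $f$ is needed.

\begin{theorem}[Arbitrary non-linearities]\label{thm: density}
Suppose in addition that each $\xi_j$ has a density bounded by $B$, and let all constants depend on $L$ and $B$. If $\eps\le c$, then Theorems~\ref{thm: main} and~\ref{thm: no cone} hold with
\[
\alpha=\eps\,\E|\bar r(\gt)|,\qquad \beta=\eps\,\big(\E r(\gt)^2\big)^{1/2}.
\]
\end{theorem}

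\begin{remark}[The Gaussian case]
If $\A$ is Gaussian, we may embed the problem into $\R^N$ and rotate it so that $\x$ has $N$ equal coordinates. Neither the law of the error nor the mean widths change. Letting $N\to\infty$ in Theorem~\ref{thm: density}, we recover \eqref{eq: PV} with no extra term, for every $f$ that satisfies \eqref{eq: growth}.
\end{remark}

\begin{remark}[Unknown covariance]
If the rows of $\A$ are $\sqrt\Sigma\a_i$ and $\|\sqrt\Sigma\x\|_2=1$, one can apply the theorems to $\sqrt\Sigma\x$ and $\sqrt\Sigma K$, as in \cite{PV}. They then bound $\|\sqrt\Sigma(\xhat-\mu\x)\|_2$, with $\eps$ computed from $\sqrt\Sigma\x$.
\end{remark}

Neither of the two extra terms in \eqref{eq: BV bound} can be reduced in general, and the conjecture is false in its unrestricted form.

\begin{proposition}[Sharpness]\label{prop: sharp}
Let $K=\R^n$, so that $d(K)$ is of order $n$.
\begin{enumerate}[(a)]
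\item Let $\E\xi_j^3=\kappa\ne0$ for all $j$, and let $f(u)=u+u^2$. Then for every $\x\in S^{n-1}$, almost surely, $\|\xhat-\mu\x\|_2\to|\kappa|\,\|\x\|_4^2$ as $m\to\infty$.
\item Let the entries be symmetric Bernoulli, and let $\x$ have an even number of non-zero coordinates, all equal. There is an $f$ satisfying \eqref{eq: BV} with $V_0=3$ and $\sigma=\eta=\alpha=0$ such that, for every $m\ge Cn$, we have $\|\xhat-\mu\x\|_2\ge c\sqrt{\eps n/m}$ with probability at least $0.1$.
\item Let the entries be symmetric Bernoulli. There are a Borel function $f:\R\to\{-1,1\}$ and signals $\x^{(n)}\in S^{n-1}$, $n\ge2$, with $\|\x^{(n)}\|_\infty\le2/\sqrt n$, such that almost surely $\lim_{m\to\infty}\|\xhat-\mu\x^{(n)}\|_2\ge1-2/\sqrt n$.
\end{enumerate}
\end{proposition}

A lower bound for symmetric entries, valid for every estimator, is given in Section~\ref{sec: 1-bit}.

\subsection{Key ideas in the proof}

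Let $S=\ip{\a}{\x}$. The Gaussian proof rests on the independence of $S$ and $\a-S\x$. This makes the residual $r(S)$ uncorrelated with $\a$, and it allows one to condition on the residuals, so that second moments suffice. For Bernoulli entries, on the other hand, $S$ may determine $\a$ completely.

Our substitute is to reveal $S$ only up to precision $\eps$. We show that $\a-S\x$ remains sub-Gaussian on each slab $\{u\le S<u+\eps\}$, once the slab is normalized by essentially its Gaussian probability (Lemma~\ref{lem: slab}). To see why, split the coordinates into two independent halves: while one half supplies the tail bound, the other supplies anti-concentration of $S$. A thinning argument then restores the possibility of conditioning on the residuals.

For the bias, we compare $\E h(S)\ip{\a}{\v}$ with its Gaussian value by Fourier analysis in the single variable $S$. No central limit theorem is needed for $\ip{\a}{\v}$, so the estimate is uniform over all unit vectors $\v$, including sparse ones.

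\section{Related literature}

The observation that least squares tolerates an unknown link under a Gaussian design is due to Brillinger \cite{Br}. The finite-sample theory for general $K$ was developed in \cite{PVY,PV}, and exact asymptotics were found in \cite{TAH}. Guarantees that hold for all signals simultaneously were proved by Genzel and Stollenwerk \cite{GS} and recently sharpened, for Gaussian matrices, by Abdalla, Balan and Chen \cite{ABC}. Our concern is the distribution of the matrix, and we keep the signal fixed.

\subsection{Prior work on non-Gaussian measurements}

The closest work is that of Ai, Lapanowski, Plan and Vershynin \cite{ALPV}, who treat binary observations and symmetric i.i.d.\ entries. The main step there is to bound the quantity
\begin{equation}\label{eq: mismatch}
\big\|\E f(\ip{\a}{\x})\a-\mu\x\big\|_2 .
\end{equation}
They obtain $O(\|\x\|_\infty)$ when the mean response has three bounded derivatives, and $O(\|\x\|_\infty^{1/2})$ for $f=\sign$, by an argument special to that function. Goldstein and Wei \cite{GW} bound a version of \eqref{eq: mismatch} by Stein discrepancies of the entries. For Lipschitz and twice differentiable links their bounds are small when the entries are nearly Gaussian, and for the sign function the power $\|\x\|_\infty^{1/2}$ remains. Lemma~\ref{lem: stein} below bounds \eqref{eq: mismatch} by $O(\|\x\|_4^2)$ for all links of bounded variation, without symmetry.

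Genzel and Jung \cite{GJ} and Genzel and Kutyniok \cite{GK} analyze the $K$-Lasso for general sub-Gaussian rows, whose coordinates may be dependent; see \cite{GKi} for sub-exponential data. In these works \eqref{eq: mismatch} enters the error bound as a parameter, the mismatch covariance. The stochastic terms in \cite{GW,GJ,GK} involve a sub-Gaussian norm of the response or of the residual. Mendelson's multiplier inequality \cite{Me} allows an $L^p$ norm with $p>2$. Such norms may be infinite, or much larger than $\sigma$, in the setting of \cite{PV}. Lemma~\ref{lem: cross} needs only second moments. Thus we sharpen both parts of these bounds when the entries are independent.

There are other ways to avoid the bias. One can assume elliptical symmetry \cite{GMW}, use the score function of a known design \cite{YBL}, or add a dither before quantizing \cite{DM}. Universality has also been studied in the limit where $m$ and $n$ are proportional \cite{MS}. The Berry--Esseen theorem for spread-out directions is used in \cite{CLM} to analyze maximum likelihood in logistic regression.

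Several of our tools are classical. Exponential tilting goes back to Cram\'er and Fourier smoothing to Esseen (see \cite{Pe}), and average oscillations appear in the normal approximation bounds of Bhattacharya and Rao \cite{BR}. The reduction to two good events, and the splitting of the cross term along $\x$ and $\x^\perp$, are taken from \cite{PV,PVY}.

\section{Specialization to 1-bit compressed sensing}\label{sec: 1-bit}

Let $f=\sign$, with $\sign(0)=1$. Then $\mu=\sqrt{2/\pi}$, both $\sigma$ and $\eta$ are at most $1$, and \eqref{eq: BV} holds with $V_0=3$. Suppose that $\x$ is $s$-sparse and $K$ is the $\ell_1$ ball of radius $\mu\|\x\|_1$. Then $d(K)\lesssim s\log(en/s)$; see \cite{CRPW}. For $m\ge Cs\log(en/s)$, Proposition~\ref{prop: BV} gives, with high probability,
\begin{equation}\label{eq: 1-bit}
\Big\|\xhat-\sqrt{\tfrac2\pi}\,\x\Big\|_2\lesssim\sqrt{\frac{s\log(en/s)}{m}}+\eps .
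\end{equation}
If the non-zero entries of $\x$ are comparable, the last term is of order $s^{-1/2}$, and the Gaussian rate persists until $m$ is of order $s^2\log(en/s)$. The earlier bound on \eqref{eq: mismatch} gives a floor of order $s^{-1/4}$, which is reached already at $s^{3/2}\log(en/s)$ observations.

The floor $s^{-1/2}$ is inherent in the observations, as a spread-out version of the example in \cite{ALPV} shows. Let the entries be symmetric Bernoulli, let $s\ge3$ be odd, and consider the $s$-sparse unit vectors
\[
\x=\frac{(1,1,1,\dots,1,0,\dots,0)}{\sqrt s},\qquad
\x'=\frac{(\frac54,\frac34,1,\dots,1,0,\dots,0)}{\sqrt{s+1/8}} .
\]
Since $|\xi_1+\dots+\xi_s|\ge1>|\xi_1-\xi_2|/4$, they always yield the same observations. Yet $\|\x-\x'\|_2\ge|x_1'-x_2'|/\sqrt2\ge1/(3\sqrt s)$, and $\eps$ is of order $s^{-1/2}$ for both. Hence every estimator errs by at least $1/(6\sqrt s)$, with probability at least $1/2$, on one of these two signals.
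\begin{quote}
\textit{For 1-bit Bernoulli measurements of $s$-sparse signals with comparable entries, the worst-case error floor of the $K$-Lasso is of the smallest order that any method can achieve.}
\end{quote}

\section{Proof of main results}

We prove the three theorems together. The setting of Theorem~\ref{thm: density} will be called the {\em density case}, and that of Theorems~\ref{thm: main} and~\ref{thm: no cone} the {\em general case}. {\em In the density case, $\osc h$ is to be read as $0$ throughout}, so that Definition~\ref{def: alpha beta} gives the right $\alpha$ and $\beta$ in both cases. We assume $\beta<\infty$.

Write $S=\ip{\a}{\x}$ and $S_i=\ip{\a_i}{\x}$. The vector $\z:=\y-\mu\A\x$ has coordinates $r_i(S_i)$, where $r_i(u)=f_i(u)-\mu u$. The first ingredient will control the mean of $\A^\tran\z$.

\begin{lemma}[Approximate Stein identity]\label{lem: stein}
Let $h:\R\to\R$ be a deterministic Borel function such that $N(h):=\E[\eps|h(\gt)|+\osc h(\gt)]$ is finite. Then
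\[
\big\|\E[h(S)\a]-\E[h(g)g]\,\x\big\|_2\le CN(h).
\]
\end{lemma}

The second controls its fluctuations.

\begin{lemma}[Cross term]\label{lem: cross}
The vector $\A^\tran\z$ is integrable, and if $0\in D\subset tB_2$, then
\[
\E\sup_{\v\in D}\ip{\v}{\A^\tran\z-\E\A^\tran\z}\le C\sqrt m\,\big[(\sigma+\beta)\,w(D)+(\sigma+\eta+\beta)\,t\big].
\]
\end{lemma}

The third is known; see \cite{LMPV} or \cite[Theorem 9.1.1]{HDP}.

\begin{theorem}[Matrix deviation inequality]\label{thm: deviation}
If $\A$ has independent, isotropic, sub-Gaussian rows, then for every bounded $D\subset\R^n$,
\[
\E\sup_{\v\in D}\big|\|\A\v\|_2-\sqrt m\|\v\|_2\big|\le C\E\sup_{\v\in D}|\ip{\g}{\v}|,
\]
where $C$ depends only on the largest sub-Gaussian norm of the rows.
\end{theorem}

When $0\in D$, the last expectation is at most $2w(D)$. We first deduce the main results and then return to the lemmas.

\begin{proof}[Proof of Theorems~\ref{thm: main}, \ref{thm: no cone} and~\ref{thm: density}]
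Let $D=D(K,\mu\x)$ for the tangent cone bound, and $D=K-\mu\x$ for the bound at scale $t$. Either way, $D$ contains $K-\mu\x$ and $\lambda D\subset D$ for $\lambda\in[0,1]$. Given $t>0$, put $D_t=D\cap tB_2$ and $d=w(D_t)^2/t^2$. If $m\ge Cd$, then by Theorem~\ref{thm: deviation}, Lemma~\ref{lem: cross} and Markov's inequality, each of the following has probability at least $0.995$:
\begin{align*}
\text{Event 1:}&\quad \sup_{\v\in D_t}\big|\|\A\v\|_2-\sqrt m\|\v\|_2\big|\le t\sqrt m/2,\\
\text{Event 2:}&\quad \sup_{\v\in D_t}\ip{\v}{\A^\tran\z-\E\A^\tran\z}\le Ct\sqrt m\,\big[(\sigma+\beta)(\sqrt d+1)+\eta\big].
\end{align*}
The definition of $\mu$ gives $\E\bar r(g)g=0$. So Lemma~\ref{lem: stein} yields
\[
\|\E\A^\tran\z\|_2=m\,\|\E\bar r(S)\a\|_2\le Cm\alpha .
\]

Assume that both events hold, and that $\h:=\xhat-\mu\x$ has norm at least $t$. Then $\v:=t\h/\|\h\|_2$ lies in $D_t$. In particular $w(D_t)\ge w(\{0,\v\})=t/\sqrt{2\pi}$, so $\sqrt d+1\le4\sqrt d$. Since $\mu\x$ is feasible, $\|\A\h-\z\|_2\le\|\z\|_2$, that is, $\|\A\h\|_2^2\le2\ip{\h}{\A^\tran\z}$. Applying the two events to $\v$, we get
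\[
\frac m4\|\h\|_2^2\le\|\A\h\|_2^2\le C\|\h\|_2\Big(\sqrt m\,\big[(\sigma+\beta)\sqrt d+\eta\big]+m\alpha\Big).
\]
Thus, on the two events,
\[
\|\h\|_2\le\max\Big\{t,\ C\,\frac{(\sigma+\beta)\sqrt d+\eta}{\sqrt m}+C\alpha\Big\}.
\]
This is the bound at scale $t$. When $D$ is a cone, neither $d$ nor the events depend on $t$, and we let $t\to0$.
\end{proof}

\subsection{Tilted measures}

Let $\eps_0,c_1\in(0,1)$ be small constants, chosen in the next proof. The hypothesis of the density case is that $\eps\le\eps_0$. Put
\[
R:=\begin{cases}\lfloor\eps^{-1/4}\rfloor&\text{if }\eps\le\eps_0,\\ 0&\text{if }\eps>\eps_0,\end{cases}
\qquad
\tau:=\begin{cases}c_1/\eps&\text{in the general case,}\\ \infty&\text{in the density case.}\end{cases}
\]
Suppose that $\eps\le\eps_0$. Since $\|\x\|_\infty\le\eps^{1/3}$, we may assume that $x_j^2\le1/24$ for all $j$. We can therefore partition $\{1,\dots,n\}$ into sets $J_1,J_2$ with $\sum_{j\in J_l}x_j^2\ge1/3$ for $l=1,2$. Let $S^{(l)}=\sum_{j\in J_l}x_j\xi_j$.

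For real $\theta$, let $\PP_\theta$ be the probability measure with density $e^{\theta S}/\E e^{\theta S}$, and let $\E_\theta$ be its expectation. The coordinates $\xi_j$ are still independent under $\PP_\theta$.

\begin{lemma}[Tilting]\label{lem: tilt}
Let $\eps\le\eps_0$, $\theta\in[-R,R]$ and $l\in\{1,2\}$.
\begin{enumerate}[(i)]
\item For $\v\in S^{n-1}$ and complex $\lambda$ with $|\lambda|\le2R$,
\[
\big|\E\ip{\a}{\v}e^{\lambda S}-\ip{\x}{\v}\lambda e^{\lambda^2/2}\big|\le C\eps(1+|\lambda|)^4\,|e^{\lambda^2/2}| .
\]
\item We have $\E e^{\theta S}\le Ce^{\theta^2/2}$, and $\E_\theta e^{\ip{\a-\theta\x}{\v}}\le Ce^{C\|\v\|_2^2}$ for all $\v\in\R^n$.
\item The function $\Phi_l(\omega):=|\E_\theta e^{i\omega S^{(l)}}|$ satisfies
\[
\int_{|\omega|\le\tau}\Phi_l\le C,\qquad \int_{R\le|\omega|\le\tau}\Phi_l\le C\eps .
\]
\item Let $I$ be an interval, of length $|I|\ge\eps$ in the general case and of any length in the density case. If $U\ge0$ depends only on $(\xi_j)_{j\in J_l}$, then
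\[
\E_\theta U\one_{\{S\in I\}}\le C|I|\,\E_\theta U .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: subgaussian}, $|\E e^{s\xi_j}-1|\le C|s|^2$ for complex $|s|\le1$. Hence $\Lambda_j(s):=\log\E e^{s\xi_j}$ is analytic and bounded by $1$ on a disc whose radius depends only on $L$. By Cauchy's estimates there is a constant $s_0\in(0,1)$ such that, for complex $|s|\le2s_0$,
\[
|\Lambda_j(s)-s^2/2|\le C|s|^3,\quad
|\Lambda_j'(s)-s-s^2\E\xi_j^3/2|\le C|s|^3,\quad
|\Lambda_j''(s)-1|\le\tfrac12 .
\]
Take $\eps_0$ so small that $2R\|\x\|_\infty\le2\eps^{1/12}\le s_0$. For $|\lambda|\le2R$, the definition \eqref{eq: eps} of $\eps$ gives
\begin{equation}\label{eq: cumulants}
\begin{split}
\Big|\sum_j\Lambda_j(\lambda x_j)-\lambda^2/2\Big|&\le C\eps|\lambda|^3\le C,\\
\big\|(\Lambda_j'(\lambda x_j))_{j}-\lambda\x\big\|_2&\le C\eps(1+|\lambda|)^3\le C .
\end{split}
\end{equation}
In the second line, the quadratic terms contribute at most $C|\lambda|^2\|\x\|_4^2$, and nothing if the third moments vanish. The remainders contribute at most $C|\lambda|^3\|\x\|_3^3$.

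(i) Insert \eqref{eq: cumulants} into the identity
\[
\E\ip{\a}{\v}e^{\lambda S}=\Big(\sum_jv_j\Lambda_j'(\lambda x_j)\Big)\exp\Big(\sum_j\Lambda_j(\lambda x_j)\Big).
\]

(ii) The first claim follows from \eqref{eq: cumulants}. For real $|b|\le s_0$ and all real $s$,
\[
\Lambda_j(b+s)-\Lambda_j(b)-s\Lambda_j'(b)\le Cs^2 .
\]
For $|s|\le s_0$ this is Taylor's formula. For $|s|>s_0$ it follows from $\Lambda_j(b+s)\le2L^2s^2$, $\Lambda_j(b)\ge0$ and $|\Lambda_j'(b)|\le2s_0$. Sum this inequality with $b=\theta x_j$ and $s=v_j$, and use \eqref{eq: cumulants}. We obtain $\log\E_\theta e^{\ip{\a-\theta\x}{\v}}\le C\|\v\|_2^2+C\|\v\|_2$, which implies the second claim.

(iii) Let $\chi_j$ be the characteristic function of $\xi_j$ under $\PP_\theta$, and let $X_j$ be the difference of two independent variables with this tilted law. Then $\E X_j^2=2\Lambda_j''(\theta x_j)\in[1,4]$ and $\E|X_j|^3\le C$. Consequently
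\begin{equation}\label{eq: chi}
|\chi_j(s)|^2=\E\cos(sX_j)\le\exp(-s^2/2+C|s|^3),\qquad s\in\R .
\end{equation}
Multiplying over $J_l$ gives $\Phi_l(\omega)^2\le\exp(-\omega^2/6+C\eps|\omega|^3)$. If $c_1\le1/6$ is small enough, then $\Phi_l(\omega)\le e^{-\omega^2/24}$ for $|\omega|\le\omega_0:=c_1/\eps$. Since $R\ge\eps^{-1/4}/2$, this proves (iii) in the general case.

In the density case it remains to show that $\int_{|\omega|\ge\omega_0}\Phi_l\le C\eps$. The tilted density of $\xi_j$ has squared $L^2$ norm at most $B\E e^{2\theta x_j\xi_j}\le C$. Hence $\int|\chi_j|^2\le C$, and $X_j$ has a density bounded by $C$. We claim that
\begin{equation}\label{eq: chi density}
|\chi_j(s)|\le\exp(-c\min(s^2,1)).
\end{equation}
For $|s|$ below a small constant $s_1$, this follows from \eqref{eq: chi}. For $|s|\ge s_1$, the set of $u\in[-4,4]$ with $\operatorname{dist}(su,2\pi\Z)\le\gamma$ has measure at most $C\gamma$, while $\PP\{|X_j|>4\}\le1/4$. So for a small constant $\gamma$ we have $\cos(sX_j)\le\cos\gamma$ with probability at least $1/2$. This proves \eqref{eq: chi density}.

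Since $\min(s^2,1)\ge s^2-|s|^3$, for $|\omega|\ge\omega_0$ we have
\[
\sum_{j\in J_l}\min(\omega^2x_j^2,1)\ge\sum_{j\in J_l}\min(\omega_0^2x_j^2,1)\ge\frac{\omega_0^2}{3}-\eps\omega_0^3\ge\frac{\omega_0^2}6 .
\]
Thus $\Phi_l(\omega)^{1/2}\le e^{-c/\eps^2}\le C\eps$ in this range, and it suffices to check that $\int_\R\Phi_l^{1/2}\le C$. For $j\in J_l$ with $x_j\ne0$, let $p_j=x_j^{-2}\sum_{k\in J_l}x_k^2\ge8$. By \eqref{eq: chi density},
\[
\int|\chi_j|^{p_j/2}\le\int_{-1}^1e^{-cp_js^2/2}\,ds+e^{-c(p_j/2-2)}\int|\chi_j|^2\le\frac{C}{\sqrt{p_j}}\le C|x_j| .
\]
As $\sum_j1/p_j=1$, H\"older's inequality gives
\[
\int\Phi_l^{1/2}\le\prod_j\Big(\int|\chi_j(\omega x_j)|^{p_j/2}d\omega\Big)^{1/p_j}\le C .
\]

(iv) Esseen's concentration inequality \cite[Chapter 1]{Pe} states that a random variable $X$ falls in a given interval of length $\ell$ with probability at most $C\ell\int_{|\omega|\le1/\ell}|\E e^{i\omega X}|\,d\omega$. Take $\ell=|I|/c_1\ge1/\tau$. By (iii), $\PP_\theta\{S^{(3-l)}\in I-b\}\le C|I|$ for every $b$. Now condition on $(\xi_j)_{j\in J_l}$.
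\end{proof}

\subsection{Restriction to slabs}

Let $\varphi$, $\psi$ and $W$ be the densities of $\NN(0,1)$, $\NN(0,5L^2)$ and $\NN(0,9L^2)$, so that $W$ is the density of $\gt$. Note that
\begin{equation}\label{eq: weights}
(1+|u|)^2\big(\varphi(u)+\psi(u)\big)\le CW(u).
\end{equation}
We will compare the law of $S$ with the probability density
\[
q:=\frac{\varphi+\eps^2\psi}{1+\eps^2}.
\]
A {\em cell} is an interval $[k\eps,(k+1)\eps)$ with $k\in\Z$. In the general case, $h^*(u)$ denotes the supremum of $|h|$ over the cell containing $u$. In the density case, $h^*:=|h|$. In both cases,
\begin{equation}\label{eq: star}
|h|\le h^*\le|h|+\osc h .
\end{equation}

\begin{lemma}[Sub-Gaussian behavior on slabs]\label{lem: slab}
There is a constant $C_0\ge1$ such that, for every Borel function $h$ and every $\v\perp\x$,
\[
\E|h(S)|\,e^{\ip{\a}{\v}}\le C_0\,e^{C\|\v\|_2^2}\int h^*q .
\]
\end{lemma}

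\begin{proof}
It suffices to take $h=\one_I$, where $I$ is a cell in the general case, and any interval of length at most $\eps$ in the density case. Indeed, in the first case we sum over cells. In the second, an inequality between finite measures on all short intervals extends to all Borel sets.

Suppose first that $\eps\le\eps_0$ and that $I$ contains a point $\theta\in[-R,R]$. For $u\in I$ we have $\theta u\ge\theta^2-1$ and $\varphi(\theta)\le C\varphi(u)$, because $R\eps\le1$. By Lemma~\ref{lem: tilt}(ii) and the orthogonality of $\v$ and $\x$,
\[
\E e^{\ip{\a}{\v}}\one_{\{S\in I\}}
=\E e^{\theta S}\cdot\E_\theta e^{-\theta S}e^{\ip{\a}{\v}}\one_{\{S\in I\}}
\le C\varphi(\theta)\,\E_\theta e^{\ip{\a-\theta\x}{\v}}\one_{\{S\in I\}} .
\]
Split $\ip{\a-\theta\x}{\v}=U_1+U_2$ according to $J_1$ and $J_2$, and use $e^{U_1+U_2}\le e^{2U_1}+e^{2U_2}$. By parts (iv) and (ii) of Lemma~\ref{lem: tilt}, the last expectation is at most $C|I|e^{C\|\v\|_2^2}$. Since $\varphi(\theta)|I|\le C\int_Iq$, this case is done.

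In all other cases $I\subset\{|u|\ge R\}$. For every $\v'\in\R^n$,
\[
\E e^{\ip{\a}{\v'}}\one_{\{S\in I\}}\le C|I|\,e^{2L^2\|\v'\|_2^2}.
\]
If $\eps\le\eps_0$, this follows from the same splitting with $\theta=0$, together with \eqref{eq: subgaussian}. If $\eps>\eps_0$, then $|I|>\eps_0$ and we just drop the indicator. Fix $u\in I$, and take $\v'=\v+\lambda\x$ with $\lambda=u/(4L^2)$. On $\{S\in I\}$ we have $\lambda S\ge\lambda u-|\lambda|$. Therefore
\[
\E e^{\ip{\a}{\v}}\one_{\{S\in I\}}\le C|I|\,e^{2L^2\|\v\|_2^2}\exp\Big(-\frac{u^2}{8L^2}+\frac{|u|}{4L^2}\Big)\le C|I|\,e^{2L^2\|\v\|_2^2}\,\eps^2\psi(u).
\]
The last step holds because $\psi(u)$ is proportional to $e^{-u^2/(10L^2)}$, and either $|u|\ge\eps^{-1/4}/2$ or $\eps>\eps_0$. It remains to average over $u\in I$.
\end{proof}

For a unit vector $\v$ with projection $\v'$ onto $\x^\perp$, we have $|\ip{\a}{\v}|\le|S|+e^{\ip{\a}{\v'}}+e^{-\ip{\a}{\v'}}$. So the lemma also gives
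\begin{equation}\label{eq: first moment}
\E|h(S)\ip{\a}{\v}|\le C\int h^*(u)(1+|u|)\,q(u)\,du .
\end{equation}

\subsection{Proof of Lemma~\ref{lem: cross}}

By \eqref{eq: weights}, \eqref{eq: star} and the definition of $q$,
\begin{equation}\label{eq: second moments}
\begin{split}
\E\int(r^*)^2q&\le C(\sigma+\beta)^2,\\
\E\int r^*(u)^2(1+|u|)^2q(u)\,du&\le C(\sigma+\eta+\beta)^2 .
\end{split}
\end{equation}
Together with \eqref{eq: first moment}, this shows that $\A^\tran\z=\sum_ir_i(S_i)\a_i$ is integrable.

Consider the sublinear functional $F(\u)=\sup_{\v\in D}\ip{\v}{\u}$. Write $\a_i=S_i\x+\b_i$ with $\b_i\perp\x$, and let $\vartheta_i$ be independent random signs. By symmetrization, the expectation in the lemma is at most $2(\mathrm{I}+\mathrm{II})$, where
\[
\mathrm{I}=\E F\Big(\sum_i\vartheta_ir_i(S_i)\b_i\Big),\qquad
\mathrm{II}=t\,\E\Big|\sum_i\vartheta_ir_i(S_i)S_i\Big| .
\]
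Lemma~\ref{lem: slab} with $\v=0$ and \eqref{eq: second moments} give
\[
\mathrm{II}\le t\big(m\E r(S)^2S^2\big)^{1/2}\le Ct\sqrt m\,(\sigma+\eta+\beta).
\]

To bound $\mathrm{I}$, we condition on $f_1,\dots,f_m$ until the last step. Let $\zeta_i$ be obtained from $r_i^*$ by rounding each positive value up to an integer power of $2$. Then $|r_i|\le\zeta_i\le2r_i^*$, and $\zeta_i$ takes countably many values. The indicator of each level set of $\zeta_i$ is unchanged by the operation $*$. Let $\delta_i$ be independent $\{0,1\}$-valued variables with mean $1/C_0$. The contraction principle for random signs, followed by Jensen's inequality, yields
\begin{equation}\label{eq: thinning}
\E F\Big(\sum_i\vartheta_ir_i(S_i)\b_i\Big)\le C_0\E F\Big(\sum_i\delta_i\vartheta_i\zeta_i(S_i)\b_i\Big).
\end{equation}

We now represent each thinned summand as a scalar times a conditionally sub-Gaussian vector. Construct independent pairs $(Z_i,\Y_i)$ as follows. For each value $\gamma$ of $\zeta_i$, let
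\[
\PP\{Z_i=\gamma\}=q_{i,\gamma}:=\int_{\{\zeta_i=\gamma\}}q .
\]
If $q_{i,\gamma}>0$, then for Borel sets $E\subset\R^n\setminus\{0\}$ put
\[
\PP\{\Y_i\in E\mid Z_i=\gamma\}=\frac{\PP\{\vartheta_i\b_i\in E,\ \zeta_i(S_i)=\gamma\}}{C_0\,q_{i,\gamma}},
\]
and place the remaining mass at the origin. This is legitimate, because Lemma~\ref{lem: slab} with $\v=0$ gives $\PP\{\zeta_i(S_i)=\gamma\}\le C_0q_{i,\gamma}$. The same inequality shows that values with $q_{i,\gamma}=0$ can be ignored. Summing over $\gamma$, we see that $Z_i\Y_i$ has the same law as $\delta_i\vartheta_i\zeta_i(S_i)\b_i$.

Given $Z_i$, the vector $\Y_i$ is symmetric. Apply Lemma~\ref{lem: slab} to the indicator of a level set and to the projections of $\pm\v$ onto $\x^\perp$. It gives
\[
\E\big[e^{\ip{\Y_i}{\v}}\mid Z_i\big]\le1+e^{C\|\v\|_2^2}\qquad\text{for all }\v\in\R^n .
\]
Thus $\ip{\Y_i}{\v}$ has conditional sub-Gaussian norm at most $C\|\v\|_2$. Given $Z_1,\dots,Z_m$, the centered process $X_{\v}=\sum_iZ_i\ip{\Y_i}{\v}$ therefore satisfies
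\[
\|X_{\v}-X_{\v'}\|_{\psi_2}\le M\|\v-\v'\|_2\quad\text{with}\quad M=C\Big(\sum_iZ_i^2\Big)^{1/2}.
\]
Talagrand's comparison inequality \cite[Section 8.6]{HDP} states that such a process has $\E\sup_{\v\in D}X_{\v}\le CMw(D)$. Since $\E Z_i^2=\int\zeta_i^2q$, the right side of \eqref{eq: thinning} is at most $Cw(D)\big(\sum_i\int(r_i^*)^2q\big)^{1/2}$.

Finally, average over the $f_i$ and use \eqref{eq: second moments}. This gives $\mathrm{I}\le C\sqrt m\,(\sigma+\beta)\,w(D)$. \qed

\subsection{Proof of Lemma~\ref{lem: stein}}

We need a smoothing inequality for signed measures. It is used only in the general case, where $\tau=c_1/\eps$. Write $\hat\nu(\omega)=\int e^{i\omega u}\,\nu(du)$.

\begin{lemma}[Smoothing]\label{lem: smoothing}
Let $\nu$ be a finite signed measure on $\R$. Suppose that $\int_{|\omega|\le\tau}|\hat\nu|\le M\eps$, and that $|\nu|(I)\le M\eps$ for every cell $I$. If a Borel function $H$ and its oscillation are Lebesgue integrable, then
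\begin{equation}\label{eq: smoothing}
\Big|\int H\,d\nu\Big|\le CM\int\big(\eps|H(u)|+\osc H(u)\big)\,du .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq: star}, $H^*$ is integrable, so $H$ is bounded. Let $Z$ have density proportional to $(\sin(u/4)/u)^4$. Then $\E|Z|\le C$, and the characteristic function of $Z$ vanishes outside $[-1,1]$. By Fourier inversion, the convolution of $\nu$ with the law of $Z/\tau$ has a density bounded by $M\eps$. Hence
\[
\Big|\int\E H(u+Z/\tau)\,\nu(du)\Big|\le M\eps\int|H| .
\]
Next, fix $b\in\R$ and let $\ell=\lceil|b|/\eps\rceil$. If $u$ and $u'$ lie in the same cell $I$, then the open intervals of radius $\eps$ centered at $u'+j\eps$, $|j|\le\ell$, form an overlapping chain that covers $u$ and $u+b$. So
\[
\sup_{u\in I}|H(u+b)-H(u)|\le\sum_{|j|\le\ell}\osc H(u'+j\eps).
\]
Average over $u'\in I$, multiply by $|\nu|(I)$, and sum over the cells. We find that
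\[
\int|H(u+b)-H(u)|\,|\nu|(du)\le M(2\ell+1)\int\osc H .
\]
Now set $b=Z/\tau$ and take expectations, noting that $\E\ell\le1+\E|Z|/c_1\le C$.
\end{proof}

In the density case, where $\tau=\infty$ and $\osc H$ is read as $0$, inequality \eqref{eq: smoothing} follows from the first hypothesis alone. Indeed, $\nu$ itself then has a density bounded by $M\eps$.

\begin{proof}[Proof of Lemma~\ref{lem: stein}]
Fix $\v\in S^{n-1}$, let $T=\ip{\a}{\v}$, and define the signed measure
\[
\nu(E)=\E T\one_{\{S\in E\}}-\ip{\x}{\v}\int_Eu\varphi(u)\,du .
\]
We have to show that $|\int h\,d\nu|\le CN(h)$.

We start with the tails. The function $(h\one_{\{|u|\ge R\}})^*$ vanishes unless $|u|\ge R-1$, and there $q\le C\eps^2\psi$. By \eqref{eq: first moment}, \eqref{eq: weights} and \eqref{eq: star},
\begin{equation}\label{eq: tails}
\int_{|u|\ge R}|h|\,d|\nu|\le C\eps^2\int h^*W\le CN(h).
\end{equation}
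If $\eps>\eps_0$, then $R=0$ and we are done. So assume that $\eps\le\eps_0$.

Fix an integer $k$ with $|k|\le R$, and put
\[
\nu_k(du)=e^{k(u-k)}\nu(du),\qquad M_k=C(1+|k|)^4e^{-k^2/2}.
\]
We check that $\nu_k$ satisfies the hypotheses of Lemma~\ref{lem: smoothing} with $M=M_k$, using Lemma~\ref{lem: tilt} with $\theta=k$. Split $T=T_1+T_2$ according to $J_1$ and $J_2$. Part (ii) gives $\E_k|T_l|\le C(1+|k|)$. For a cell $I$, parts (ii) and (iv) then give
\[
|\nu_k|(I)\le Ce^{-k^2/2}\Big(\E_k(|T_1|+|T_2|)\one_{\{S\in I\}}+\int_I|u|\varphi(u-k)\,du\Big)\le M_k\eps .
\]
With $\lambda=k+i\omega$, the Fourier transform of $\nu_k$ is
\[
\hat\nu_k(\omega)=e^{-k^2}\big(\E Te^{\lambda S}-\ip{\x}{\v}\lambda e^{\lambda^2/2}\big).
\]
For $|\omega|\le R$, part (i) bounds its modulus by $C\eps(1+|\lambda|)^4e^{-k^2/2-\omega^2/2}$. For larger $|\omega|$ we estimate the two terms separately. Independence of the two halves gives
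\[
|\E_kTe^{i\omega S}|\le\Phi_2(\omega)\E_k|T_1|+\Phi_1(\omega)\E_k|T_2| ,
\]
and so
\[
|\hat\nu_k(\omega)|\le C(1+|k|)e^{-k^2/2}\big(\Phi_1(\omega)+\Phi_2(\omega)+(1+|\omega|)e^{-\omega^2/2}\big).
\]
By part (iii) and the choice of $R$, the integral of the last factor over $R\le|\omega|\le\tau$ is at most $C\eps$. Altogether, $\int_{|\omega|\le\tau}|\hat\nu_k|\le M_k\eps$, as required.

Now localize $h$ with the tent function $\Delta_k(u)=(1-|u-k|)_+$. The function $\Delta_k(u)e^{-k(u-k)}$ is supported in $[k-1,k+1]$, and both its supremum and its Lipschitz constant are at most $e^{2|k|}$. Its product $H_k$ with $h$ therefore satisfies
\[
\eps|H_k|+\osc H_k\le Ce^{2|k|}\big(\eps|h|+\osc h\big)\one_{[k-2,k+2]} .
\]
Since $W$ has variance at least $9$, we have $M_ke^{2|k|}\le CW(u)$ for $|u-k|\le2$. Thus \eqref{eq: smoothing} yields
\[
\Big|\int h\Delta_k\,d\nu\Big|=\Big|\int H_k\,d\nu_k\Big|\le C\int_{k-2}^{k+2}\big(\eps|h|+\osc h\big)W .
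\]
The sum of these bounds over $|k|\le R$ is at most $CN(h)$. The function $1-\sum_{|k|\le R}\Delta_k$ takes values in $[0,1]$ and vanishes on $[-R,R]$, so the rest of the integral is covered by \eqref{eq: tails}.
\end{proof}

\subsection{Proof of Propositions~\ref{prop: BV} and~\ref{prop: sharp}}

\begin{proof}[Proof of Proposition~\ref{prop: BV}]
Let $G$ be a non-decreasing function whose increments are the variations of $f$. Then $\osc f(u)\le G(u+\eps)-G(u-\eps)$. So for every integer $k$ and for $p\in\{1,2\}$,
\[
\int_k^{k+1}(\osc f)^p\le2\eps\,\TV(f;[k-1,k+2])^p\le C\eps\,V^pe^{p|k|}.
\]
Summing against $W$ gives $\E[\osc f(\gt)]^p\le C\eps V_0^p$. Moreover $|f(u)|\le Ve^{|u|}$, so $|\mu|\le CV_0$ and $\E r(\gt)^2\le CV_0^2$. Since $\osc r\le\osc f+2\eps|\mu|$ and $\osc\bar r\le\E\osc r$ pointwise, we obtain $\alpha\le CV_0\eps$ and $\beta\le CV_0\sqrt\eps$. Now apply Theorem~\ref{thm: main}.
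\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: sharp}]
For $K=\R^n$, the estimator solves $\A^\tran\A\xhat=\A^\tran\y$.

(a) Here $\mu=1$. By the law of large numbers, $\xhat$ converges to $\E(S+S^2)\a=\x+\kappa(x_j^2)_{j}$.

(b) Let $f(u)=u+\vartheta\one_{\{u=0\}}$, where $\vartheta$ is a random sign. Then $\mu=1$, $\sigma=\eta=0$ and $\bar r=0$, and \eqref{eq: BV} holds with $V=3$. If $\x$ has $s$ non-zero coordinates, then $\eps=s^{-1/2}$ and
\[
p:=\PP\{S=0\}=2^{-s}\binom{s}{s/2}\ge\frac{\eps}{\sqrt2}.
\]
Let $m_0$ be the number of rows with $S_i=0$. For $m\ge Cn$, with probability at least $0.98$ we have both $m_0\ge mp/2$, by Chebyshev's inequality, and $\|\A\|\le C\sqrt m$, by Theorem~\ref{thm: deviation}.

Condition on such an $\A$. The variable $X=\|\A^\tran\z\|_2^2=\|\sum_{i:S_i=0}\vartheta_i\a_i\|_2^2$ has $\E X=nm_0$ and $\E X^2\le3(\E X)^2$. By the Paley--Zygmund inequality, $X\ge nm_0/4$ with probability at least $3/16$. In that event,
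\[
\|\xhat-\x\|_2\ge\|\A^\tran\z\|_2/\|\A\|^2\ge c\sqrt{\eps n/m}.
\]

(c) Choose $\x^{(n)}\in S^{n-1}$ with $\|\x^{(n)}\|_\infty<2/\sqrt n$ successively, so that the numbers $\ip{\u}{\x^{(n)}}$, for $n\ge2$ and $\u\in\{-1,1\}^n$, are all distinct. This is possible because each step excludes only finitely many hyperplane sections of the sphere. Define $f(\ip{\u}{\x^{(n)}})=u_1$ at these points, and $f=\sign$ elsewhere. As $f=\sign$ outside a countable set, $\mu=\sqrt{2/\pi}$.

Now $\y$ is the first column of $\A$. Almost surely $\A$ has rank $n$ for all large $m$, and then $\xhat=(1,0,\dots,0)$. The first coordinate of $\xhat-\mu\x^{(n)}$ is at least $1-2/\sqrt n$.
\end{proof}

\section{Discussion}

For matrices with independent sub-Gaussian entries, the $K$-Lasso obeys the Gaussian error bound up to two corrections: a bias, and an increase in the noise level. Both are controlled by the behavior of the non-linearity at the single scale $\eps\le\|\x\|_4^2$. We close with the limits of this result.

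The growth condition \eqref{eq: growth} is stronger than finiteness of $\sigma$ and $\eta$, which is all that \cite{PV} requires. Some strengthening is unavoidable. Let the entries have law $\frac15\NN(0,3)+\frac45\NN(0,\frac12)$, and let $f(u)=\sign(u)e^{u^2/5}$. Then $\sigma$ and $\eta$ are finite, but $\E f(S)S=\infty$ for every $\x$, so least squares diverges as $m\to\infty$. We have not optimized the factor $3L$ in the definition of $\gt$, or the dependence of the constants on $L$ and $B$.

Our bounds hold for one signal at a time. We do not know whether the uniform Gaussian guarantees of \cite{ABC} have an analogue with the same corrections. Lemma~\ref{lem: stein} is deterministic and already holds for all $\x$, so the difficulty lies in the cross term.

Finally, independence of the coordinates enters through Lemma~\ref{lem: tilt}. An analogue of that lemma for weakly dependent coordinates would be the main step towards more general designs.

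\end{document}
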